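\documentclass[a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[round]{natbib}
\usepackage[width=13cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Automatic continuity and exact regularity of isotropic positive definite functions on spheres}
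\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every isotropic positive definite function on the $d$-dimensional sphere, $d\ge2$, is continuous on $(0,\pi)$ and has $[(d-1)/2]$ continuous derivatives there. Neither continuity at zero nor measurability is assumed. For every $d\ge1$ and every real order $s\ge0$ of smoothness at zero, we then determine the restrictions of such functions to compact subintervals of $(0,\pi)$. They are exactly the cosine series with $\sum n^{s+(d-1)/2}|a_n|<\infty$, so the gain in smoothness is $(d-1)/2$ rather than its integer part. The proofs use finitely additive invariant integrals, a dilation operator attached to two orthogonal great circles, and a local comparison of Gegenbauer and cosine expansions.
\end{abstract}

\section{Introduction}

Correlation functions of isotropic random fields on spheres, and the zonal kernels used in spherical interpolation, are isotropic positive definite functions. We refer to \citet{Gneiting2013} for a survey.

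Let $\Ss^d$ be the unit sphere in $\R^{d+1}$, with geodesic distance $\theta(x,y)=\arccos(x\cdot y)$. We call $\psi:[0,\pi]\to\R$ an \emph{isotropic positive definite function on $\Ss^d$} if
\[
\sum_{i=1}^n\sum_{j=1}^n c_ic_j\,\psi(\theta(x_i,x_j))\ge0
\]
for all $x_1,\dots,x_n\in\Ss^d$ and $c_1,\dots,c_n\in\R$. No regularity is part of this definition. The continuous functions of this kind with $\psi(0)=1$ form the class $\Psi_d$, and $\Psi_d^+$ consists of its strictly positive definite members. Derivatives at zero always refer to the even continuation of $\psi$.

\citet{Ziegel2014} proved that the members of $\Psi_d$ have $[(d-1)/2]$ continuous derivatives on $(0,\pi)$. \citet[Theorem 1.1]{TZ2017} obtained $2k+[(d-1)/2]$ continuous derivatives for those members that are $2k$ times differentiable at zero, in parallel with the Euclidean theorem of \citet{Gneiting1999}. They showed that this integer is optimal for odd $d$. Recently, \citet{Ge2026} settled its optimality for even $d$, by examples for which the next derivative fails to exist at $\pi/2$.

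These results leave two questions. Is any hypothesis needed beyond positive definiteness? And which functions, exactly, occur away from zero? Our first theorem removes the standing assumption of continuity.

\begin{thm}\label{thm:A}
Let $d\ge2$, and let $\psi$ be any isotropic positive definite function on $\Ss^d$. Then
\[
\psi=a\,\psi_0+a'\,\mathbf 1_{\{0\}}+a''\,\mathbf 1_{\{\pi\}}
\]
with $\psi_0\in\Psi_d$, $a\ge0$ and $|a''|\le a'$. In particular, $\psi$ has $[(d-1)/2]$ continuous derivatives on $(0,\pi)$.
\end{thm}

Conversely, every function of this form is positive definite. The theorem fails for $d=1$, as the real part of a discontinuous character of the circle shows.

For \emph{measurable} radial functions on $\R^d$, $d\ge2$, continuity away from zero is a theorem of \citet{Crum1956}, whose averaging idea we use in \eqref{eq:crum}. \citet{CR1978} treated the Hilbert sphere without measurability. We know of no such result for a sphere of finite dimension. The closest work is a rigidity theorem for the plane in \citet{OpenAI2026}; see also \citet[Theorem 4.2]{KKV2026}. It states that a rotation invariant probability measure on the characters of the discrete algebraic plane is Haar measure if it gives no mass to the continuous characters. We share with that work the strategy of splitting off a continuous part and showing that the ``wild'' remainder is trivial. We do not use its results, which concern the translation group of the plane.

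For the second question, say that $\psi\in\Psi_d$ has \emph{order $2k$} at zero if it is $2k$ times differentiable there; order $0$ is no condition. Let $s=2k+\alpha$ with $0<\alpha<2$, let $\psi$ have order $2k$, and put $D(t)=|\psi^{(2k)}(t)-\psi^{(2k)}(0)|$. We say that $\psi$ has \emph{order $s$} if $\int_0^1D(t)t^{-1-\alpha}\dd t<\infty$, and \emph{weak order $s$} if $D(t)=O(t^\alpha)$ as $t\to0$.

\begin{thm}\label{thm:B}
Let $d\ge1$ and $s\ge0$, and let $J\subset(0,\pi)$ be a compact interval. For $h:J\to\R$, the following are equivalent.
\begin{enumerate}
\item On $J$, $h$ is a nonnegative multiple of some $\psi\in\Psi_d$ of order $s$ at zero.
\item On $J$, $h(\theta)=\sum_{n=0}^\infty a_n\cos(n\theta)$ with $\sum_{n}n^{s+(d-1)/2}|a_n|<\infty$.
\end{enumerate}
In (a), $\psi$ can be chosen in $\Psi_d^+$. If $s$ is not an even integer, the same holds with weak order $s$ in (a) and the condition $\sum_{n\ge N}|a_n|=O(N^{-s-(d-1)/2})$ in (b).
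\end{thm}

By Theorem \ref{thm:A}, for $d\ge2$ and $s=0$ condition (b) describes the restrictions to $J$ of all isotropic positive definite functions.

\begin{cor}\label{cor:C}
Write $s+(d-1)/2=m+\beta$ with $m$ an integer and $0\le\beta<1$.
\begin{enumerate}
\item If $\psi\in\Psi_d$ has order $s$, then $\psi\in C^m(0,\pi)$ and, as $t\to0$,
\[
\psi^{(m)}(\theta+t)-\psi^{(m)}(\theta)=o(|t|^\beta)
\]
uniformly on compact subsets of $(0,\pi)$. If $\psi$ has weak order $s$ and $\beta>0$, the same holds with $O(|t|^\beta)$.
\item Let $J\subset(0,\pi)$ be a compact interval and let $0<\varepsilon(t)\to0$ as $t\downarrow0$. There is $\psi\in\Psi_d^+$ of order $s$ such that
\[
\limsup_{t\downarrow0}\frac{|\psi^{(m)}(\theta+t)-\psi^{(m)}(\theta)|}{t^\beta\varepsilon(t)}=\infty\quad\text{for every $\theta\in J$.}
\]
\end{enumerate}
\end{cor}

For $s=2k$, part (a) contains the theorem of Tr\"ubner and Ziegel and adds half a derivative when $d$ is even. Part (b) with $\varepsilon(t)=t^{1-\beta}$ gives, in every dimension, examples for which the next derivative exists nowhere on $J$. Taking $s=1/2$, we also see that a function in $\Psi_2$ is continuously differentiable on $(0,\pi)$ as soon as $\int_0^1(1-\psi(t))t^{-3/2}\dd t<\infty$.

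For coefficients of arbitrary sign, the local identification of absolutely convergent Jacobi series with weighted cosine series goes back to \citet{CM1982}. Our Lemma \ref{lem:osc} and the implication from (a) to (b) in Theorem \ref{thm:B} are in that tradition. What we add is the link with the behaviour at zero and the converse within the positive definite functions. The converse uses Wiener's device of multiplying by a positive definite bump function; compare \citet{MT2012}.

Section \ref{sec:prelim} expresses the order at zero through Schoenberg sequences. Section \ref{sec:dil} develops the invariant integrals and the dilation operator. Theorem \ref{thm:A} is proved in Section \ref{sec:A}, and Theorem \ref{thm:B} and its corollary in Section \ref{sec:B}. Three auxiliary lemmas are postponed to Section \ref{sec:tech}.

\section{Preliminaries}\label{sec:prelim}

Put $\lambda=(d-1)/2$ and $R_n(\theta)=C_n^\lambda(\cos\theta)/C_n^\lambda(1)$, where $C_n^\lambda$ is the Gegenbauer polynomial. For $d=1$, put $R_n(\theta)=\cos(n\theta)$. By \citet{Schoenberg1942}, $\Psi_d$ consists of the series
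\[
\psi=\sum_{n=0}^\infty b_{n,d}R_n,\qquad b_{n,d}\ge0,\qquad\sum_{n=0}^\infty b_{n,d}=1.
\]
One calls $(b_{n,d})_n$ the \emph{$d$-Schoenberg sequence} of $\psi$. If all its terms are positive, then $\psi\in\Psi_d^+$ \citep{XuCheney1992}.

Let $\cX_s$, $s\ge0$, and $\cY_s$, $s>0$, be the spaces of sequences with finite norms
\[
\sum_{n\ge0}(1+n)^s|a_n|\qquad\text{and}\qquad\sup_{N\ge0}\,(1+N)^s\sum_{n\ge N}|a_n|,
\]
respectively. Multiplication by $(1+n)^\lambda$ maps $\cX_{s+\lambda}$ onto $\cX_s$. Summation over dyadic blocks shows that it maps $\cY_{s+\lambda}$ onto $\cY_s$. A shift of the index by $l$ has norm at most $(1+|l|)^s$ on $\cX_s$ and on $\cY_s$. Hence, if $(a_n)$ lies in one of these spaces, then so does every sequence $(c_n)$ with
\begin{equation}\label{eq:stable}
|c_n|\le C_N\sum_{m\ge0}(1+|n-m|)^{-N}|a_m|\qquad\text{for all $n$ and $N$.}
\end{equation}

For $s=2k$, the next lemma is Lemma 2.1(a) of \citet{TZ2017}. For $d=1$, it is classical; see \citet{Boas1967}.

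\begin{lem}\label{lem:moments}
A function $\psi\in\Psi_d$ has order $s$ if and only if $(b_{n,d})\in\cX_s$. If $s$ is not an even integer, it has weak order $s$ if and only if $(b_{n,d})\in\cY_s$.
\end{lem}

\begin{proof}
Let $s=2k+\alpha$ with $0<\alpha<2$. Since $R_n\in\Psi_1$ is a cosine polynomial of degree $n$, we have $R_n(\theta)=\mathbb E\cos(N_n\theta)$ for a random variable $N_n\in\{0,\dots,n\}$. Its second moment is $-R_n''(0)=n(n+d-1)/d\ge n^2/d$, so $\mathbb P(N_n\ge n/\sqrt{2d})\ge1/(2d)$. The tails $T_d(u)=\sum_{n\ge u}b_{n,d}$ therefore satisfy
\[
T_1(u)\le T_d(u)\le 2d\,T_1(u/\sqrt{2d}).
\]
Membership in $\cX_s$ means $\int_1^\infty u^{s-1}T_d(u)\dd u<\infty$, and membership in $\cY_s$ means $T_d(u)=O(u^{-s})$. Thus we may assume $d=1$.

Each of the conditions in the lemma implies $(b_{n,1})\in\cX_{2k}$, and then $D(t)=\sum_nb_{n,1}n^{2k}(1-\cos nt)$. The first claim follows from $\int_0^1(1-\cos nt)t^{-1-\alpha}\dd t\asymp n^\alpha$. Next,
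\[
\frac1t\int_0^tD(u)\dd u\asymp\sum_nb_{n,1}n^{2k}\min(1,nt)^2\ge\frac12D(t).
\]
So $D(t)=O(t^\alpha)$ if and only if the middle sum is $O(t^\alpha)$. By dyadic summation, this is equivalent to $(b_{n,1})\in\cY_s$.
\end{proof}

\section{Invariant integrals and the dilation operator}\label{sec:dil}

We need to integrate functions that may not be measurable. Lemma \ref{lem:banach} provides positive linear functionals $\int^*$ on \emph{all} bounded compactly supported functions on $\R$ and on $\C$. They extend the Riemann integral and satisfy
\begin{gather}
\int^*h(ax+b)\dd x=\frac1{|a|}\int^*h(x)\dd x,\qquad\int^*h(az+b)\dd z=\frac1{|a|^{2}}\int^*h(z)\dd z\label{eq:cov}
\end{gather}
for $a\ne0$ and $b$ in $\R$ and in $\C$, respectively. For $\omega\in C_c(\C)$ and bounded $h$, they are related by
\begin{equation}\label{eq:marg}
\int^*\omega(z)h(\Re z)\dd z=\int^*\Big(\int_\R\omega(x+iy)\dd y\Big)h(x)\dd x.
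\end{equation}
Fix a radial function $\omega_0\ge0$ in $C_c(\C\setminus\{0\})$ with integral one. For a bounded $2\pi$-periodic function $h$, put
\[
M_t\,h(t)=\int^*\omega_0(z)h(\arg z)\dd z.
\]
This mean is translation invariant, and it equals $\frac1{2\pi}\int_0^{2\pi}h$ if $h$ is Riemann integrable. Values on sets of Jordan content zero do not affect any of these integrals, so we allow integrands to be undefined on such sets.

Hilbert spaces are complex, and inner products are linear in the first argument. Integrals of vectors and operators are taken in the weak sense. Given a Hilbert space $\cH$, let $L^2_*(\cH)$ be the Hilbert space obtained, by quotient and completion, from the bounded compactly supported $\cH$-valued functions with the form $\int^*\langle\cdot,\cdot\rangle$.

Representations are unitary, but are not assumed to be continuous. A vector is called \emph{continuous} if its orbit map is norm continuous. These vectors form a closed invariant subspace $\cH_\rc$. The elements of its orthogonal complement $\cH_\rw$ are called \emph{wild}, and we write $\zeta=\zeta_\rc+\zeta_\rw$. Let $T$ be a representation of $\R$ or of the multiplicative group $\R^\times$, and let $P$ be a compact interval in the group. By \eqref{eq:cov}, the vector $\int_P^*T(p)\zeta\dd p$ is continuous. If $\zeta$ is wild, this vector is also wild, so
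\begin{equation}\label{eq:wild}
\int_P^*T(p)\zeta\dd p=0,\qquad\zeta\in\cH_\rw.
\end{equation}

The \emph{punctured limit} of a function at $v_0$ is its limit as $v\to v_0$ with $v\ne v_0$.

\begin{lem}\label{lem:affine}
Let $p_0\ne0$ and $v_0=(y_0-q_0)/p_0$. Let $A(p,q)$ and $B(y)$ be bounded functions with values in a Hilbert space $\cH$, defined near $(p_0,q_0)$ and $y_0$. Suppose that a function $g$ satisfies
\[
\langle A(p,q),B(y)\rangle-g\Big(\frac{y-q}{p}\Big)\to0\qquad\text{as $(p,q,y)\to(p_0,q_0,y_0)$,}
\]
the difference being zero at $(p_0,q_0,y_0)$. Then $g$ has a punctured limit at $v_0$.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, choose short compact intervals $P$ and $Q$ around $p_0$ and $q_0$ such that $|\langle A(p,q),B(q+vp)\rangle-g(v)|\le\varepsilon$ for $p\in P$, $q\in Q$ and $v$ near $v_0$. Extend $B$ by zero outside a compact neighbourhood of $y_0$, and view $B$ and $A_p=\mathbf 1_QA(p,\cdot)$ as elements of $L^2_*(\cH)$. The group $\R$ acts on this space by $(T(r)B)(q)=B(q+r)$. Near $v_0$, the function $g$ is within $\varepsilon$ of
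\[
G(v)=\frac1{|P||Q|}\int_P^*\langle A_p,T(vp)B\rangle\dd p.
\]
The contribution of $B_\rc$ to $G$ is continuous in $v$. For $v\ne v'$, \eqref{eq:cov} and \eqref{eq:wild} give
\[
\int_P^*\langle T(vp)B_\rw,T(v'p)B_\rw\rangle\dd p=\int_P^*\langle T((v-v')p)B_\rw,B_\rw\rangle\dd p=0.
\]
By Bessel's inequality, the contribution of $B_\rw$ to $G$ is square summable over all real $v$. It therefore has punctured limit zero. So $G$ has a punctured limit at $v_0$, and since $\varepsilon$ is arbitrary, so does $g$.
\end{proof}

Now let $f:[-1,1]\to\R$ be such that $f(1)=1$ and $f(x\cdot y)$ is positive definite on $\Ss^2$. Extend $f$ by zero to $\R$. There is a map $\Phi$ from $\Ss^2$ to a Hilbert space $H$ with
\[
\langle\Phi(x),\Phi(y)\rangle=f(x\cdot y),
\]
and a representation $U$ of $\SO$ on the closed span of its range with $U(g)\Phi(x)=\Phi(gx)$. The restrictions of $\Phi$ to two orthogonal great circles,
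\[
\Phi_1(u)=\Phi(u,\sqrt{1-u^2},0),\qquad\Phi_2(v)=\Phi(v,0,\sqrt{1-v^2}),
\]
satisfy $\langle\Phi_1(u),\Phi_2(v)\rangle=f(uv)$. We use this to write $f$, after a cutoff, as a matrix coefficient of $\R^\times$.

Fix $0<\delta<1/4$. Let $\kappa_1$ be the indicator of $\{\delta/2\le|u|\le1\}$. Let $\kappa_2$ be the multiple of the indicator of $[1-\delta,1-\delta/2]$ with $\int\kappa_2(v)v^{-1}\dd v=1$. The function
\[
\kappa(t)=\int\kappa_1(tu)\kappa_2(1/u)|u|^{-1}\dd u
\]
is continuous and has compact support in $\{0<|t|<1\}$. It satisfies $0\le\kappa\le1$, and $\kappa(t)=1$ for $\delta\le|t|\le1-\delta$. Define the \emph{dilation operator} on $L^2_*(H)$ by $(\rho(t)\xi)(u)=|t|^{1/2}\xi(tu)$. By \eqref{eq:cov}, $\rho$ is a representation of $\R^\times$. With
\[
\xi(u)=|u|^{-1/2}\kappa_1(u)\Phi_1(u),\qquad\eta(u)=|u|^{-1/2}\kappa_2(1/u)\Phi_2(1/u),
\]
we obtain
\begin{equation}\label{eq:coef}
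\kappa(t)f(t)=\langle\rho(t)\xi,\eta\rangle,\qquad t\ne0.
\end{equation}
Project $\xi$ onto the cyclic subspace of $\eta$, and then project $\eta$ onto the cyclic subspace $\cH$ of the new vector $\xi$. This preserves \eqref{eq:coef}. Thus we may assume that $\rho$ acts on a space $\cH$ for which both $\xi$ and $\eta$ are cyclic.

Put $f_\rc(t)=\langle\rho(t)\xi_\rc,\eta\rangle$ and $f_\rc(0)=0$. By \eqref{eq:wild}, $f_\rc(t)$ is the limit of the $\int^*$-averages of $\kappa f$ over intervals shrinking to $t$. Hence $f_\rc$ is continuous on $\R$, and $f_\rc\ge0$ if $f\ge0$.

The next proposition is the main step.

\begin{prop}\label{prop:Pi}
For every $\omega\in C_c(\R)$, the operator
\[
\Pi_\omega=\int^*\omega(u)\,\rho\Big(\frac u{u+1}\Big)\dd u
\]
vanishes on $\cH_\rw$.
\end{prop}

\begin{proof}
The operator $\Pi_\omega$ commutes with $\rho$ and preserves $\cH_\rc$ and $\cH_\rw$. Since $\|\Pi_\omega\|\le\int|\omega|$, we may assume that $\omega$ vanishes near $0$ and $-1$. We first show that
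\[
g(v)=\langle\rho(v)\Pi_\omega\xi,\eta\rangle=\int^*\omega(u)\,(\kappa f)\Big(\frac{vu}{u+1}\Big)\dd u
\]
has a punctured limit at every $v_0\ne0$.

As $\kappa$ is uniformly continuous, we may replace $g$ by
\[
g_1(v)=\int^*\omega_1(u)f\Big(\frac{vu}{u+1}\Big)\dd u,\qquad\omega_1(u)=\omega(u)\,\kappa\Big(\frac{v_0u}{u+1}\Big).
\]
Every $u_0$ in the support of $\omega_1$ satisfies $u_0\ne0,-1$ and $|v_0u_0/(u_0+1)|<1$. By a partition of unity, it suffices to treat a continuous weight $\omega_1$ supported in a small neighbourhood of one such point $u_0$.

For $\tau>0$, consider the vectors in $\R^2$ given by
\[
X_\tau(p,q)=\frac{(-2q\sqrt\tau,\ \tau-q^2)}{2p\sqrt\tau},\qquad Y_\tau(y)=\frac{(\tau-y^2,\ 2y\sqrt\tau)}{\tau+y^2}.
\]
Then $\|Y_\tau\|=1$, $\|X_\tau\|=(\tau+q^2)/(2|p|\sqrt\tau)$, and
\begin{equation}\label{eq:XY}
X_\tau(p,q)\cdot Y_\tau(y)=\frac{y-q}p\cdot\frac{\tau+qy}{\tau+y^2}=\frac{y-q}{p}\cdot\frac u{u+1},
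\end{equation}
where $u=u_{q,y}(\tau)=(\tau+qy)/(y(y-q))$ is an affine function of $\tau$. Choose
\[
y_0=\frac1{u_0},\qquad q_0=\frac{1-u_0}{1+u_0},\qquad p_0=\frac{y_0-q_0}{v_0}=\frac{1+u_0^2}{v_0u_0(1+u_0)}.
\]
Direct calculation gives $u_{q_0,y_0}(1)=u_0$ and $\|X_1(p_0,q_0)\|=|v_0u_0/(u_0+1)|<1$. So there is a compact interval $W\subset(0,\infty)$ around $1$ such that $\|X_\tau(p,q)\|<1$ for $\tau\in W$ and $(p,q)$ near $(p_0,q_0)$. For these parameters, the points
\[
\hat X_\tau=\big(X_\tau,\sqrt{1-\|X_\tau\|^2}\big),\qquad\hat Y_\tau=(Y_\tau,0)
\]
lie on $\Ss^2$, and their scalar product is \eqref{eq:XY}.

We may assume that $\omega_1$ is supported in $u_{q_0,y_0}(W)$. Put $\omega_2(\tau)=\omega_1(u_{q_0,y_0}(\tau))/|y_0(y_0-q_0)|$, and define elements of $L^2_*(H)$ by
\[
A(p,q):\tau\mapsto\omega_2(\tau)\Phi(\hat X_\tau(p,q)),\qquad B(y):\tau\mapsto\mathbf 1_W(\tau)\Phi(\hat Y_\tau(y)).
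\]
With $v=(y-q)/p$, the substitution $u=u_{q,y}(\tau)$ is permitted by \eqref{eq:cov} and gives
\[
\langle A(p,q),B(y)\rangle=\int^*\omega_{q,y}(u)f\Big(\frac{vu}{u+1}\Big)\dd u,
\]
where $\omega_{q,y}(u)=|y(y-q)|\,\omega_2(y(y-q)u-qy)$. As $(q,y)\to(q_0,y_0)$, these weights converge in $L^1$ to $\omega_{q_0,y_0}=\omega_1$. Since $|f|\le1$, Lemma \ref{lem:affine} applies to $g_1$. This proves the claim about $g$.

Now put $\zeta=\Pi_\omega\xi_\rw\in\cH_\rw$. The function $v\mapsto\langle\rho(v)\zeta,\eta\rangle$ differs from $g$ by a continuous function, so it has punctured limits on $\R^\times$. By \eqref{eq:wild}, they are all zero. Since $\eta$ is cyclic, the same holds for $v\mapsto\langle\rho(v)\zeta,\eta'\rangle$ with any $\eta'\in\cH$. Thus, on a compact subset of $\R^\times$, this function exceeds a given $\varepsilon>0$ in modulus at only finitely many points. It follows that
\[
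\langle\Pi_\omega^*\zeta,\eta'\rangle=\int^*\overline{\omega(u)}\,\Big\langle\rho\Big(\frac{u+1}u\Big)\zeta,\eta'\Big\rangle\dd u=0.
\]
Taking $\eta'=\xi_\rw$ gives $\|\zeta\|^2=0$. As $\xi_\rw$ is cyclic for $\cH_\rw$, the proof is complete.
\end{proof}

\begin{prop}\label{prop:orth}
Let $\zeta,\zeta'\in\cH_\rw$.
\begin{enumerate}
\item If $\gamma-\gamma'\notin\pi\Z$, then $M_t\big\langle\rho(\cos(t+\gamma))\zeta,\rho(\cos(t+\gamma'))\zeta'\big\rangle=0$.
\item We have $M_t\,\rho(\cos t)\zeta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L(z)=\Re(e^{i\gamma}z)$ and $L'(z)=\Re(e^{i\gamma'}z)$. Since $\rho(|z|)$ is unitary, the mean in (a) equals
\[
I=\int^*\omega_0(z)\langle\rho(L(z))\zeta,\rho(L'(z))\zeta'\rangle\dd z.
\]
Choose $z_0$ with $L(z_0)=1$ and $L'(z_0)=0$. For $r\in[0,1]$, define elements of $L^2_*(\cH)$ by
\[
Z_r(z)=\omega_0(z+rz_0)\rho(L(z)+r)\zeta,\qquad Z'(z)=\mathbf 1_\Delta(z)\rho(L'(z))\zeta',
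\]
where $\Delta$ is a disc containing the supports of all $Z_r$. By translation invariance, $\langle Z_r,Z'\rangle=I$ for every $r$. For $r\ne r'$, we have
\[
\frac{L(z)+r}{L(z)+r'}=\frac u{u+1},\qquad u=\frac{L(z)+r}{r'-r},
\]
and $u=\Re(az+b)$ for some $a\ne0$ and $b$. By \eqref{eq:cov} and \eqref{eq:marg}, $\langle Z_r,Z_{r'}\rangle=\langle\Pi_\omega\zeta,\zeta\rangle$ for some $\omega\in C_c(\R)$. This is zero by Proposition \ref{prop:Pi}. The $Z_r$ thus form an infinite bounded orthogonal family, and Bessel's inequality forces $I=0$.

By (a), the functions $t\mapsto\rho(\cos(t+\gamma))\zeta$, $0\le\gamma<\pi$, are orthogonal with respect to $M$. They all have the same inner product with a given constant function. Bessel's inequality now yields (b).
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We keep the notation $f$, $\Phi$, $U$ of Section \ref{sec:dil}. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, let $k_t$ be the rotation by $t$ about $e_3$, and let $K$ be the group of these rotations. Put $x_\theta(t)=(\sin\theta\cos t,\sin\theta\sin t,\cos\theta)$ and $x(t)=x_{\pi/2}(t)$.

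The vector $M_t\Phi(x_\theta(2t))$ is $K$-invariant. Its squared norm therefore equals its inner product with $\Phi(x_\theta(0))$. Its inner product with $\Phi(e_3)$ is $f(\cos\theta)$. Hence
\begin{equation}\label{eq:crum}
f(\cos\theta)^2\le F(\theta):=M_t\,f(\cos^2\theta+\sin^2\theta\cos2t).
\end{equation}
In the same way, the vector $\bar\Phi=M_t\Phi(x(t))$ has $\|\bar\Phi\|^2=M_tf(\cos t)$.

Let $\cN$ be the class of those $f$ for which $f\ge0$ and the closed convex hull of $\Phi(\Ss^2)$ contains $0$. We will show that the members of $\cN$ vanish on $(-1,1)$. We use the theorem of \citet{vdW1933} that every finite-dimensional unitary representation of $\SO$ is continuous.

\begin{lem}\label{lem:N}
Let $V$ be a representation of $\SO$, and let $\zeta$ be a wild unit vector that is an eigenvector of every $V(k)$, $k\in K$. Then there is $f\in\cN$ with $|\langle V(g)\zeta,\zeta\rangle|^2=f(ge_3\cdot e_3)$ for all $g\in\SO$.
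\end{lem}

\begin{proof}
The orthogonal projection onto $\C V(g)\zeta$ depends only on $ge_3$. Call it $\Phi(ge_3)$, and view it as a Hilbert--Schmidt operator on the space of wild vectors. The kernel $\langle\Phi(ge_3),\Phi(g'e_3)\rangle=|\langle V(g)\zeta,V(g')\zeta\rangle|^2$ is nonnegative, positive definite and rotation invariant. This defines $f$.

The element of least norm in the closed convex hull of $\Phi(\Ss^2)$ is a positive compact operator commuting with $V$. If it were nonzero, one of its eigenspaces would be a nonzero finite-dimensional invariant space of wild vectors. This contradicts van der Waerden's theorem.
\end{proof}

We first treat the middle range of distances.

\begin{lem}\label{lem:middle}
Let $f\in\cN$.
\begin{enumerate}
\item We have $\bar\Phi=0$.
\item If $\theta_1,\theta_2,\dots$ are distinct points of $[\pi/4,3\pi/4]$, then $f(\cos\theta_j)\to0$.
\end{enumerate}
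\end{lem}

\begin{proof}
Fix $\delta$, and let $\kappa,\rho,\xi,\eta,f_\rc$ be as in Section \ref{sec:dil}. For $y\in\Ss^2$, put $b=(1-y_3^2)^{1/2}$. Using $f\ge0$, \eqref{eq:coef} and Proposition \ref{prop:orth}(b), we find
\[
\langle\bar\Phi,\Phi(y)\rangle=M_tf(b\cos t)\ge M_t(\kappa f)(b\cos t)=\frac1{2\pi}\int_0^{2\pi}f_\rc(b\cos t)\dd t=:h(y).
\]
The function $h$ is continuous and nonnegative on $\Ss^2$. For every convex combination and every $g\in\SO$, we get $\sum_ic_ih(gy^{(i)})\le\|\sum_ic_i\Phi(y^{(i)})\|$. Integrate over $g$ with respect to Haar measure. Since $f\in\cN$, it follows that $h$ has integral zero, so $h=0$. Taking $b=1$ and using $f_\rc\ge0$, we conclude that $f_\rc=0$ on $[-1,1]$, and that $M_t(\kappa f)(\cos t)=0$.

If $b\ge1/2$ and $|a|+b\le1$, then the points $t\in[0,2\pi]$ with $\kappa(a+b\cos t)\ne1$ lie in finitely many intervals of total length $O(\sqrt\delta)$, uniformly in $a$ and $b$. In particular, $\|\bar\Phi\|^2=O(\sqrt\delta)$. Letting $\delta\to0$ proves (a).

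For $\theta\in[\pi/4,3\pi/4]$, put $b=\sin^2\theta\ge1/2$, and define $\gamma\in[0,\pi/2]$ by $\cos\gamma=\cot^2\theta$. Then
\[
\cos^2\theta+\sin^2\theta\cos(2t+\gamma)=2b\cos(t+\gamma)\cos t.
\]
As $M$ is translation invariant and $f_\rc=0$, we obtain, uniformly in $\theta$,
\[
F(\theta)=M_t\big\langle\rho(\cos(t+\gamma))\rho(2b)\xi_\rw,\ \rho(\cos t)^*\eta\big\rangle+O(\sqrt\delta).
\]
The second entry of the inner product does not depend on $\theta$. By Proposition \ref{prop:orth}(a), the first entries belonging to different values of $\gamma$ are orthogonal with respect to $M$. Each $\gamma$ comes from at most two values of $\theta$. By Bessel's inequality, the mean tends to zero along $(\theta_j)$. Hence $\limsup_jF(\theta_j)=O(\sqrt\delta)$ for every $\delta$, and (b) follows from \eqref{eq:crum}.
\end{proof}

The other distances are reached by doubling. Let $E$ be the set of $\theta\in[0,\pi]$ for which there are $f\in\cN$, $\varepsilon>0$ and distinct points $\theta_j\to\theta$ in $[0,\pi]$ with $f(\cos\theta_j)\ge\varepsilon$.

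\begin{lem}\label{lem:double}
If $\theta\in E$, then $\min(2\theta,2\pi-2\theta)\in E$.
\end{lem}

\begin{proof}
Let $f$, $\varepsilon$ and $\theta_j$ be as in the definition of $E$. The function
\[
\Gamma(g)=M_t\langle\Phi(gx(t)),\Phi(x(t))\rangle=M_tf(gx(t)\cdot x(t))
\]
is positive definite on the group $\SO$. It is invariant under conjugation by $K$, because $M$ is translation invariant. Let $g_j$ be the rotation by $2\theta_j$ about $e_1$. Then $g_jx(t)\cdot x(t)=\cos^2\theta_j+\sin^2\theta_j\cos2t$, so
\[
\Gamma(k_t)=f(\cos t),\qquad\Gamma(g_j)=F(\theta_j)\ge\varepsilon^2.
\]
By Lemma \ref{lem:KM}, $\Gamma=\int_\cS\varphi\dd\mu(\varphi)$, where $\mu$ is a probability measure on the set $\cS$ of positive definite functions on $\SO$ whose restriction to $K$ is a character.

For $n\in\Z$, let $\cS_n$ be the closed set of all $\varphi\in\cS$ with $\varphi(k_t)=e^{int}$ for every $t$. For weights $c_l\ge0$ with sum one and angles $t_l$, the nonnegativity of $f$ gives
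\begin{align*}
\mu(\cS_n)&\le\int\Big|\sum_lc_le^{-int_l}\varphi(k_{t_l})\Big|^2\dd\mu(\varphi)\\
&\le\sum_{l,l'}c_lc_{l'}f(\cos(t_l-t_{l'}))=\Big\|\sum_lc_l\Phi(x(t_l))\Big\|^2.
\end{align*}
The vector $\bar\Phi$ lies in the closed convex hull of the vectors $\Phi(x(t))$, and it is zero by Lemma \ref{lem:middle}(a). Therefore $\mu(\cS_n)=0$ for all $n$.

Since $|\varphi|\le1$, each of the sets $\{\varphi:|\varphi(g_j)|\ge\varepsilon^2/2\}$ has measure at least $\varepsilon^2/2$. So does their limit superior. Hence there is $\varphi\in\cS$ whose restriction to $K$ is a discontinuous character, and for which $|\varphi(g_j)|\ge\varepsilon^2/2$ infinitely often.

Write $\varphi(g)=\langle V(g)\zeta,\zeta\rangle$ with a representation $V$ and a unit vector $\zeta$. Since $|\varphi|=1$ on $K$, we have $V(k)\zeta=\varphi(k)\zeta$ for $k\in K$. The component $\zeta_\rc$ satisfies the same equation, so it is zero. Lemma \ref{lem:N} yields $\tilde f\in\cN$ with $\tilde f(\cos2\theta_j)=|\varphi(g_j)|^2\ge\varepsilon^4/4$ for infinitely many $j$. The map $\theta\mapsto\min(2\theta,2\pi-2\theta)$ is continuous and at most two-to-one, so the claim follows.
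\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:middle}(b), $E$ does not meet $(\pi/4,3\pi/4)$. Every point of $(0,\pi)$ lies in this interval or reaches it under iteration of the map in Lemma \ref{lem:double}. Hence $E\subseteq\{0,\pi\}$. For $f\in\cN$ and $\varepsilon>0$, the set $\{f\ge\varepsilon\}$ can therefore accumulate only at $\pm1$. If $0<\theta<\pi$, the integrand in \eqref{eq:crum} is thus less than $\varepsilon$ outside a set of Jordan content zero. So $F(\theta)=0$, and every $f\in\cN$ vanishes on $(-1,1)$.

Now let $\psi$ be as in the theorem. We may assume $\psi(0)=1$, since $\psi(0)=0$ implies $\psi=0$. Put $f(\cos\theta)=\psi(\theta)$ and restrict the kernel to a great subsphere $\Ss^2$. Splitting $\Phi$ into its continuous and wild components with respect to $U$ gives $f=f_0+f_1$, where
\[
f_0(ge_3\cdot e_3)=\langle U(g)\Phi(e_3)_\rc,\Phi(e_3)_\rc\rangle,\quad f_1(ge_3\cdot e_3)=\langle U(g)\Phi(e_3)_\rw,\Phi(e_3)_\rw\rangle.
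\]
Both functions are real, as their kernels are symmetric and Hermitian. The function $f_0$ is continuous. If $f_1\ne0$, then $(f_1/f_1(1))^2\in\cN$ by Lemma \ref{lem:N}. In either case, $f_1$ vanishes on $(-1,1)$. Put $a'=f_1(1)$ and $a''=f_1(-1)$, so that $|a''|\le a'$.

It remains to see that $f_0(x\cdot y)$ is positive definite on $\Ss^d$. Given points $x_i\in\Ss^d$ and weights $c_i$, replace each $x_i$ by $N$ nearby points with weights $c_i/N$, such that no two of the new points are equal or antipodal. The corresponding quadratic forms of $f$ and $f_0$ differ by $a'\sum_ic_i^2/N$. Let the new points tend to the $x_i$, and then let $N\to\infty$. This gives $\sum_{i,j}c_ic_jf_0(x_i\cdot x_j)\ge0$. So $f_0(\cos\theta)=a\psi_0(\theta)$ with $a\ge0$ and $\psi_0\in\Psi_d$. The last assertion of the theorem now follows from \citet{Ziegel2014}, or from Corollary \ref{cor:C}.
\end{proof}

\begin{rem}
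Restriction to spheres of arbitrary radius shows that every radial positive definite function on $\R^d$, $d\ge3$, is continuous on $(0,\infty)$. In these dimensions, measurability can thus be dropped from Crum's theorem. Also, the positive definite class functions on the discrete group $\mathrm{SU}(2)$ are the isotropic positive definite functions on $\Ss^3$. Each of them is therefore the sum of a continuous one and one supported on the centre.
\end{rem}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We treat order $s$. For weak order $s$, replace $\cX$ by $\cY$ throughout. Fix a real function $\chi\in C_c^\infty(0,\pi)$ with $\chi=1$ on $J$.

Suppose that $\psi\in\Psi_d$ has order $s$. By Lemma \ref{lem:osc}, the cosine coefficients $a_m$ of $\chi\psi$ satisfy
\[
|a_m|\le C_N\sum_n(1+|n-m|)^{-N}(1+n)^{-\lambda}b_{n,d}
\]
for every $N$. Lemma \ref{lem:moments} and \eqref{eq:stable} give $(a_m)\in\cX_{s+\lambda}$, which is (b).

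Conversely, let $(a_m)\in\cX_{s+\lambda}$ be as in (b). We may take the $a_m$ real. The function $\tilde h(\theta)=\chi(\theta)\sum_ma_m\cos(m\theta)$ has the Gegenbauer coefficients
\[
c_n=\Big(\int_0^\pi R_n^2(\sin\theta)^{2\lambda}\dd\theta\Big)^{-1}\int_0^\pi\tilde hR_n(\sin\theta)^{2\lambda}\dd\theta,
\]
and the first factor is $O((1+n)^{2\lambda})$. Lemma \ref{lem:osc}, applied with the cutoff $\chi(\theta)(\sin\theta)^{2\lambda}$, yields
\[
|c_n|\le C_N(1+n)^\lambda\sum_m(1+|n-m|)^{-N}|a_m|.
\]
So $(c_n)\in\cX_s$ and $\tilde h=\sum_nc_nR_n$.

We now make the coefficients positive without changing the function on $J$. Take a smooth, nonnegative, nonzero zonal function on $\Ss^d$ supported in a sufficiently small cap, and convolve it with itself. After scaling, this gives a function $\phi=\sum_l\phi_lR_l$ that vanishes on $J$, where $\phi_0=1$ and the $\phi_l\ge0$ decrease faster than any power of $l$. Put $g_n=|c_n|+2^{-n}$ and $g=\sum_ng_nR_n$.

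The product $R_lR_n$ lies in $\Psi_d$. By orthogonality, it is a convex combination of the $R_j$ with $|j-n|\le l$. Hence the $j$th Gegenbauer coefficient of $\phi g$ is at least $\phi_0g_j=g_j$ and at most
\[
\sum_ng_n\sum_{l\ge|j-n|}\phi_l.
\]
By \eqref{eq:stable}, these coefficients form a sequence in $\cX_s$. Therefore $\tilde h+\phi g$ has strictly positive coefficients in $\cX_s$, and it equals $h$ on $J$. By Lemma \ref{lem:moments}, it is a positive multiple of a function in $\Psi_d^+$ of order $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
On a compact interval, the series of Theorem \ref{thm:B} may be differentiated $m$ times, and
\[
|\psi^{(m)}(\theta+t)-\psi^{(m)}(\theta)|\le\sum_n|a_n|n^m\min(2,n|t|).
\]
For order $s$, this is $o(|t|^\beta)$ by dominated convergence, since $\min(2,x)\le2x^\beta$. For weak order $s$ and $\beta>0$, it is bounded by a multiple of $\sum_j2^{-j\beta}\min(2,2^j|t|)=O(|t|^\beta)$. This proves (a).

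For (b), choose increasing positive integers $n_j$ such that $\varepsilon(t)\le16^{-j}$ for $t\le2\pi/n_j$ and
\[
\frac{2\pi}{n_j}\sum_{i<j}n_i^{1-\beta}\le\frac15\,8^{-j}n_j^{-\beta}.
\]
This is possible because $\beta<1$. By Theorem \ref{thm:B}, some $\psi\in\Psi_d^+$ of order $s$ agrees on a neighbourhood of $J$ with a positive multiple of
\[
h(\theta)=\sum_{j\ge1}8^{-j}n_j^{-m-\beta}\cos(n_j\theta).
\]
For every $\theta$ and $j$, there is $t_j\in(0,2\pi/n_j]$ such that the $j$th term of $h^{(m)}$ changes by at least $8^{-j}n_j^{-\beta}$ between $\theta$ and $\theta+t_j$. The earlier terms change by at most $1/5$ of this amount in total, and the later terms by at most $2/7$. Hence
\[
\frac{|h^{(m)}(\theta+t_j)-h^{(m)}(\theta)|}{t_j^\beta\varepsilon(t_j)}\ge\frac{2^{j-1}}{(2\pi)^\beta}\to\infty.\qedhere
\]
\end{proof}

\section{Technical results}\label{sec:tech}

The first lemma is a variant of a construction of \citet{Banach1923}.

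\begin{lem}\label{lem:banach}
There are positive linear functionals $\int^*$ on the bounded compactly supported functions on $\R$ and on $\C$ that extend the Riemann integral and satisfy \eqref{eq:cov} and \eqref{eq:marg}.
\end{lem}

\begin{proof}
Consider the linear functionals $\Lambda$ on the real bounded compactly supported functions on $\C$ that are dominated by the upper Riemann integral. They are positive and extend the Riemann integral. By the Hahn--Banach and Tychonoff theorems, they form a nonempty convex set that is compact for pointwise convergence. The group of maps $z\mapsto az+b$ acts on this set by continuous affine maps, sending $\Lambda$ to $h\mapsto|a|^2\Lambda(h(a\,\cdot+b))$. Apply the Markov--Kakutani theorem to the translations, and then to the maps $z\mapsto az$ acting on their set of fixed points. This gives a common fixed point $\Lambda$, which we extend to complex functions and take as $\int^*$ on $\C$.

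Write $(h\otimes k)(x+iy)=h(x)k(y)$. For fixed $h\ge0$, the functional $k\mapsto\Lambda(h\otimes k)$ is positive and translation invariant. On Riemann integrable functions, it is therefore a multiple of the integral. Thus the formula $\Lambda(h\otimes k)=\int^*h\cdot\int k$, for Riemann integrable $k$, defines a positive linear extension $\int^*$ of the Riemann integral on $\R$. The first identity in \eqref{eq:cov} follows from the second with real $a$ and $b$. Finally, \eqref{eq:marg} holds if $\omega$ is a tensor product of continuous functions, and in general by uniform approximation.
\end{proof}

\begin{lem}\label{lem:KM}
Let $\mathcal Q$ be the set of positive definite functions $\varphi$ on the discrete group $\SO$ that equal one at the identity and are invariant under conjugation by $K$. Give it the topology of pointwise convergence. Then every element of $\mathcal Q$ is the barycentre of a Radon probability measure on the compact set $\cS$ of those $\varphi\in\mathcal Q$ whose restriction to $K$ is a character.
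\end{lem}

\begin{proof}
The set $\mathcal Q$ is compact and convex, and $\cS$ is closed. By the Krein--Milman theorem, it suffices to show that every extreme point $\varphi$ lies in $\cS$. Write $\varphi(g)=\langle V(g)\zeta,\zeta\rangle$. For $k\in K$ and $|c|=1$, the vector $\zeta+cV(k)\zeta$ has the positive definite matrix coefficient
\[
\varphi_c(g)=2\varphi(g)+c\,\varphi(gk)+\bar c\,\varphi(k^{-1}g).
\]
It is invariant under conjugation by $K$, because $K$ is abelian. Since $\varphi_c+\varphi_{-c}=4\varphi$, extremality shows that $\varphi_c$ is a multiple of $\varphi$. Taking $c=1$ and $c=i$, we see that $g\mapsto\varphi(gk)$ is a multiple of $\varphi$. Thus $\varphi(gk)=\varphi(g)\varphi(k)$.
\end{proof}

\begin{lem}\label{lem:osc}
For $\chi\in C_c^\infty(0,\pi)$ and $N\ge0$, there is a constant $C$ such that, for all integers $n,m\ge0$,
\[
\Big|\int_0^\pi\chi(\theta)R_n(\theta)\cos(m\theta)\dd\theta\Big|\le C(1+n)^{-\lambda}(1+|n-m|)^{-N}.
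\]
\end{lem}

\begin{proof}
The cases $n=0$ and $d=1$ follow from the rapid decay of the Fourier coefficients of $\chi$. Otherwise, put $\nu=n+\lambda$ and $u=(\sin\theta)^\lambda R_n$. By \citet[Eq.~4.7.11]{Szego1975},
\[
u''+(\nu^2+V)u=0,\qquad V(\theta)=\lambda(1-\lambda)/\sin^2\theta.
\]
Hence $z_\pm=u\pm u'/(i\nu)$ satisfy
\[
z_\pm'=\pm i\nu z_\pm\pm\frac{iV}{2\nu}(z_++z_-).
\]
On compact subsets of $(0,\pi)$, we have $R_n=O(n^{-\lambda})$ and $R_n'=O(n^{1-\lambda})$ \citep[Theorem 7.32.2 and Eq.~4.21.7]{Szego1975}. So $z_\pm=O(n^{-\lambda})$ there.

For $l\in\{m,-m\}$, put $I_\pm(\chi)=\int_0^\pi\chi z_\pm e^{il\theta}\dd\theta$. We claim that $I_\pm(\chi)$ obeys the asserted bound for every $\chi$. This holds for $N=0$, and hence for all $N$ in the range $|n-m|\le2\lambda+1$. Outside this range, $|l\pm\nu|\ge|m-\nu|\ge(1+|n-m|)/4$. Integration by parts gives
\[
i(l\pm\nu)I_\pm(\chi)=-I_\pm(\chi')\mp\frac i{2\nu}\big(I_+(\chi V)+I_-(\chi V)\big),
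\]
and the claim follows by induction on $N$. Since $R_n=(z_++z_-)/(2(\sin\theta)^\lambda)$, applying the claim to $\chi(\theta)(\sin\theta)^{-\lambda}$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Banach(1923)]{Banach1923}
S.~Banach. Sur le probl\`eme de la mesure. \emph{Fund. Math.}, 4:7--33, 1923.

\bibitem[Boas(1967)]{Boas1967}
R.~P. Boas. Lipschitz behavior and integrability of characteristic functions. \emph{Ann. Math. Statist.}, 38:32--36, 1967.

\bibitem[Cazzaniga and Meaney(1982)]{CM1982}
F.~Cazzaniga and C.~Meaney. A local property of absolutely convergent Jacobi polynomial series. \emph{T\^ohoku Math. J.}, 34:389--406, 1982.

\bibitem[Christensen and Ressel(1978)]{CR1978}
J.~P.~R. Christensen and P.~Ressel. Functions operating on positive definite matrices and a theorem of Schoenberg. \emph{Trans. Amer. Math. Soc.}, 243:89--95, 1978.

\bibitem[Crum(1956)]{Crum1956}
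M.~M. Crum. On positive-definite functions. \emph{Proc. London Math. Soc. (3)}, 6:548--560, 1956.

\bibitem[Ge(2026)]{Ge2026}
Y.~Ge. Optimal differentiability of isotropic positive definite functions on even-dimensional spheres. arXiv:2608.26092, 2026.

\bibitem[Gneiting(1999)]{Gneiting1999}
T.~Gneiting. On the derivatives of radial positive definite functions. \emph{J. Math. Anal. Appl.}, 236:86--93, 1999.

\bibitem[Gneiting(2013)]{Gneiting2013}
T.~Gneiting. Strictly and non-strictly positive definite functions on spheres. \emph{Bernoulli}, 19:1327--1349, 2013.

\bibitem[Koshelev et~al.(2026)]{KKV2026}
M.~Koshelev, A.~Kupavskii, and V.~Voronov. Ordinary and measurable colorings of Euclidean three-space. arXiv:2610.18907, 2026.

\bibitem[Mhaskar and Tikhonov(2012)]{MT2012}
H.~N. Mhaskar and S.~Tikhonov. Wiener type theorems for Jacobi series with nonnegative coefficients. \emph{Proc. Amer. Math. Soc.}, 140:977--986, 2012.

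\bibitem[OpenAI(2026)]{OpenAI2026}
OpenAI. The Euclidean plane is not five-colorable. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Schoenberg(1942)]{Schoenberg1942}
I.~J. Schoenberg. Positive definite functions on spheres. \emph{Duke Math. J.}, 9:96--108, 1942.

\bibitem[Szeg\H{o}(1975)]{Szego1975}
G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, 4th edition, 1975.

\bibitem[Tr\"ubner and Ziegel(2017)]{TZ2017}
M.~Tr\"ubner and J.~F. Ziegel. Derivatives of isotropic positive definite functions on spheres. \emph{Proc. Amer. Math. Soc.}, 145:3017--3031, 2017.

\bibitem[van~der Waerden(1933)]{vdW1933}
B.~L. van~der Waerden. Stetigkeitss\"atze f\"ur halbeinfache Liesche Gruppen. \emph{Math. Z.}, 36:780--786, 1933.

\bibitem[Xu and Cheney(1992)]{XuCheney1992}
Y.~Xu and E.~W. Cheney. Strictly positive definite functions on spheres. \emph{Proc. Amer. Math. Soc.}, 116:977--981, 1992.

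\bibitem[Ziegel(2014)]{Ziegel2014}
J.~Ziegel. Convolution roots and differentiability of isotropic positive definite functions on spheres. \emph{Proc. Amer. Math. Soc.}, 142:2063--2077, 2014.

\end{thebibliography}

\end{document}
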